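\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage[totalwidth=17cm,totalheight=23.8cm]{geometry}

\newcommand{\ang}[2]{\langle #1\,#2\rangle}
\newcommand{\sq}[2]{[#1\,#2]}
\newcommand{\la}{\lambda}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{The BCFW-constructible deformations of Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all effective field theories of gluons in four dimensions, with a compact simple gauge group, whose tree amplitudes vanish at infinity under the BCFW shift of a negative and a positive helicity gluon. Cofano, Fu and Krasnov showed that any function of the self-dual field strength gives such a theory. We show that two further infinite families of interactions can be added: an arbitrary term with two derivatives of the self-dual field, and a four-derivative term of Wess-Zumino type, defined by a four-form that annihilates the gauge directions. We then prove that, up to parity, there is nothing else, at any multiplicity and any order in the derivative expansion. In particular, deformations of the two chiralities cannot coexist, and Yang-Mills theory is the only constructible gluon theory with a real Lorentzian Lagrangian.
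\end{abstract}

\section{Introduction}

The Britto-Cachazo-Feng-Witten (BCFW) recursion \cite{BCFW} recovers a tree amplitude from its poles, provided the amplitude vanishes when the complex shift of two of its momenta becomes large. Yang-Mills (YM) theory has this property. Operators of higher dimension bring extra powers of momentum, and are generally expected to destroy it.

Cofano, Fu and Krasnov \cite{CFK} found an infinite-parametric family of exceptions. Their Lagrangian is an arbitrary function of the self-dual part $F_{AB}$ of the field strength,
\begin{equation}\label{cfk}
\cL=M^4 f(F_{AB}/M^2),
\end{equation}
and the first of their two main results is that the recursion applies to every amplitude of (\ref{cfk}) in which both helicities occur. Their argument uses the fact that no derivative of the field strength appears in the Lagrangian.

The purpose of this paper is to find all the exceptions. The answer is larger than (\ref{cfk}), and can still be written in one line.

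\subsection{The class of theories}

Let $\fg$ be a compact simple Lie algebra. By a {\it gluon theory} we mean a formal series
\begin{equation}\label{eft}
\cL=\cL_{\rm YM}+\sum_{k\geq 1}M^{-2k}\cL_k ,
\end{equation}
where $\cL_k$ is a gauge- and Lorentz-invariant polynomial of dimension $4+2k$ in the field strength and its covariant derivatives. The coefficients may be complex, parity is not assumed, and the YM coupling $g$ is fixed and non-zero. Terms of $\cL_k$ quadratic in the field strength are removed by field redefinitions, as usual. We work with colour-dressed tree amplitudes at generic complex kinematics, order by order in $1/M^2$. Two theories with the same tree amplitudes are identified.

Momenta are written as $p_{AA'}=\la_A\lt_{A'}$. As in \cite{CFK}, a positive helicity gluon has $F_{AB}\propto\la_A\la_B$. For a negative helicity leg $i$ and a positive helicity leg $r$ the shift is
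\begin{equation}\label{shift}
\la_i\to\la_i+z\la_r,\qquad \lt_r\to\lt_r-z\lt_i .
\end{equation}
We call a theory {\it constructible} if all its amplitudes with four or more legs vanish as $z\to\infty$ under every shift (\ref{shift}).

The constructible theories are best described in first order form. Let $B_{AB}$ be a $\fg$-valued self-dual auxiliary field, and let $I,J,\ldots$ stand for its colour and spinor indices together. Consider
\begin{equation}\label{L}
\cL=B^IF_I-V(B)-U^{CD}_{IJ}(B)\,D_{CC'}B^I D_D{}^{C'}B^J
-\epsilon^{\mu\nu\rho\sigma}\,\Omega_{IJKL}(B)\,\partial_\mu B^I\partial_\nu B^J\partial_\rho B^K\partial_\sigma B^L .
\end{equation}
Here $V,U,\Omega$ are gauge- and Lorentz-invariant tensors, given by power series in $B$, with $V=g^2B^2+O(B^3)$ and $U(0)=0$. The powers of $M$ are fixed by dimension and are not displayed. The only further restriction is that the four-form $\Omega$ on the space of $B$'s be {\it horizontal}:
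\begin{equation}\label{hor}
\Omega_{IJKL}(B)\,[\xi,B]^I=0\qquad\text{for all }\xi\in\fg .
\end{equation}
This makes the last term of (\ref{L}) gauge-invariant even though it is written with ordinary derivatives. Eliminating $B$ order by order in $1/M^2$ turns (\ref{L}) into a theory of the type (\ref{eft}). For $U=\Omega=0$ one gets (\ref{cfk}), with $f$ the Legendre transform of $V$.

\subsection{Two examples}
\label{sec:ex}

Both new terms give new theories, for every $\fg$. The simplest two-derivative term is $\partial_\mu(B^2)\,\partial^\mu(B^2)$. It produces a four-gluon amplitude proportional to
\begin{equation}
(e_1\cdot e_2)(e_3\cdot e_4)\,\ang{1}{2}^2\ang{3}{4}^2\,(p_1+p_2)^2+\text{permutations},
\end{equation}
where $e_a$ are the colour vectors. This is of order $M^{-6}$, while the four-gluon amplitudes of (\ref{cfk}) stop at order $M^{-4}$.

For the four-derivative term, write $B$ as a triple $B_1,B_2,B_3\in\fg$ and form the gauge-invariant symmetric matrix $X_{ij}=B_i\cdot B_j$. Then
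\begin{equation}\label{wz}
\Omega={\rm tr}\,(X\,dX\wedge dX\wedge dX\wedge dX)
\end{equation}
is invariant and horizontal. Its exterior derivative is the familiar five-form ${\rm tr}\,(dX)^5$. On the matrices $E_{11}$, $E_{22}$ and $E_{ij}+E_{ji}$, $i<j$, this form takes the value $\pm10$. Also, $B\mapsto X$ is a submersion where the $B_i$ are independent. So $d\Omega\neq0$, and by the last remark of Section \ref{sec:contact} the term (\ref{wz}) gives a non-zero ten-gluon amplitude.

\subsection{A summary of results}

Our main result is the following.
\begin{quote}
{\it A gluon theory is constructible if and only if it is a theory of the form (\ref{L}), with $\Omega$ horizontal, or the parity conjugate of such a theory.}
\end{quote}
The ``if'' part extends the two-line recursion of \cite{CFK} to the terms $U$ and $\Omega$. The ``only if'' part shows that no further extension exists. Thus no operator with six or more derivatives of $F_{AB}$ can be the first departure from a constructible theory, however its higher-point completion is chosen. With four derivatives only the Wess-Zumino structure survives.

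There are two immediate consequences. First, the complex Lagrangians of \cite{CFK} cannot be avoided: the only constructible gluon theory that is real in Lorentzian signature is YM theory. Second, we obtain an exact converse to the results of \cite{CFK}. Up to parity, the theories (\ref{cfk}) are precisely the constructible ones whose equal-helicity amplitudes also stay bounded under the all-line shift used there.

\subsection{Earlier work and scope}

The large $z$ behaviour of two-derivative gauge theories was explained in \cite{AHK,Cheung} by following the hard momentum through a soft background, and we use the same picture. Sufficient conditions for recursion in theories with higher-dimension operators were derived from dimensional analysis in \cite{CEK,CST}. These are effective for shifts of many lines. For the two-line shift, the bound of \cite{CST} worsens with the dimension of the operator, and gives no falloff for any of the deformations in (\ref{L}).

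The idea of obtaining necessary conditions by comparing two BCFW shifts is due to Benincasa and Cachazo \cite{BC}, who applied it to four-particle amplitudes; see also \cite{ST}. We apply it at every multiplicity, with an arbitrary contact term as the seed. Large $z$ behaviour has also been used to characterise individual theories with a prescribed power counting \cite{Rodina,CR}. Here no power counting is imposed. We are not aware of an earlier classification of the constructible operators.

Everything below concerns tree amplitudes. The shift (\ref{shift}) does not act on amplitudes in which all helicities are equal, and these are the input of the recursion. We determine exactly how much freedom they contain. We do not extend the all-line recursion that \cite{CFK} use for them to the terms $U$ and $\Omega$.

\subsection{Organisation of the paper}

Section \ref{sec:rules} collects the Feynman rules of (\ref{L}) and the facts we need about contact terms. In Section \ref{sec:falloff} we show that (\ref{L}) is constructible. The converse occupies the rest of the paper. Section \ref{sec:cond} derives a system of equations that an all-plus contact term must satisfy, and Section \ref{sec:solve} solves it. Section \ref{sec:chiral} shows that the two chiralities exclude each other. These pieces are assembled in Section \ref{sec:class}, which is followed by a discussion.

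\section{Feynman rules and contact terms}
\label{sec:rules}

\subsection{First order Feynman rules}
\label{sec:feyn}

The quadratic part of (\ref{L}) is that of YM theory in the first order form of \cite{CS}. In the Feynman gauge, and dropping constants and colour factors, the propagators of momentum $K$ are
\begin{equation}\label{prop}
\langle A_{AA'}A_{BB'}\rangle\propto\frac{\epsilon_{AB}\epsilon_{A'B'}}{K^2},\qquad
\langle B_{AB}A_{CC'}\rangle\propto\frac{\epsilon_{C(A}K_{B)C'}}{K^2},\qquad
\langle BB\rangle=0 .
\end{equation}
The first two follow by completing the square in $B$. To see the third, couple a source to $B$ alone. The linearised equation for $A$ is then
\[
K^A{}_{A'}\,\big(B_{AB}+{\rm const}\cdot\epsilon_{AB}\,K\cdot A\big)=0,
\]
which gives $B=0$ for $K^2\neq0$. This is the first order version of the collapsing identity of \cite{CFK}.

With reference spinors $\mu,\tilde\mu$, the external states are
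\begin{equation}\label{ext}
(-):\quad A_{AA'}\propto\frac{\mu_A\lt_{A'}}{\ang{\mu}{\la}},\quad B=0;\qquad\qquad
(+):\quad A_{AA'}\propto\frac{\la_A\tilde\mu_{A'}}{\sq{\tilde\mu}{\lt}},\quad B_{AB}\propto\la_A\la_B .
\end{equation}

It follows that (\ref{L}) has no all-minus amplitudes. Indeed, every vertex contains at least one $B$. When all helicities are negative each $B$ must be absorbed by a propagator, and a propagator absorbs at most one. But a tree has fewer propagators than vertices.

\subsection{Contact terms}
\label{sec:contact}

We use the standard correspondence between operators and amplitudes \cite{HLMM,SW}. Operators with $n\geq3$ field strengths, taken modulo total derivatives, field equations and operators with more field strengths, correspond one-to-one to $n$-point amplitudes that are polynomial in the spinors. We call the latter contact terms. Terms proportional to the field equations can be removed by field redefinitions, one value of $n$ at a time. So the correspondence has the following consequence.
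\begin{quote}
{\it If two gluon theories have the same amplitudes with fewer than $n$ legs, their $n$-point amplitudes differ, at each order in $1/M^2$, by a contact term.}
\end{quote}

An all-plus contact term $C$ is a Bose symmetric polynomial in the brackets $\ang{a}{b}$ and $\sq{a}{b}$, considered modulo momentum conservation. Its values are invariant tensors in the colours of the $n$ legs. Its degree in $\la_a$ exceeds its degree in $\lt_a$ by two. At a given order in $1/M^2$ it has a definite number $q$ of square brackets. It then has mass dimension $n+2q$, and comes from an operator with $2q$ derivatives.

Let $T_a$ denote the action of $\xi\in\fg$ on the colour of leg $a$. Every equation containing $T_a$ is meant to hold for all $\xi$. Invariance says that $\sum_aT_aC=0$. We will often use that a tensor $\psi$ can be recovered from the tensors $T_a\psi$ by a constant linear map, because the adjoint Casimir is non-zero.

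The contact term of an interaction of degree $n$ in $B$ is obtained by substituting $B_{AB}=\sum_a e_a\la_{aA}\la_{aB}\,e^{{\rm i}p_a\cdot x}$ and keeping the part linear in each $e_a$. Adding such an interaction to (\ref{L}) changes no amplitude with fewer than $n$ legs. At $n$ legs it changes only the all-plus amplitude, by this contact term.

The potential $V$ gives all contact terms with $q=0$. A term with $q=1$ has the form $\sum_{a<b}\sq{a}{b}\,C_{ab}(\la)$, with $C_{ab}$ cubic in $\la_a,\la_b$ and quadratic in the other spinors. After averaging $C_{ab}$ over permutations, this is the contact term of some $U$. Finally, four-forms give the terms
\begin{equation}\label{Comega}
C=\sum_{a<b<c<d}\Omega_{abcd}(\la)\,\det(p_a,p_b,p_c,p_d).
\end{equation}
Here $\Omega_{abcd}$ is antisymmetric in its labels, covariant under permutations of the legs, and quadratic in each of the $n$ spinors $\la$. Any invariant family with these properties comes from an invariant four-form. The condition (\ref{hor}) becomes
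\begin{equation}\label{hor2}
\sum_a T_a\,\Omega_{abcd}=0 .
\end{equation}

Suppose only five of the $\lt$'s are non-zero. By momentum conservation the five determinants in (\ref{Comega}) then agree up to sign, and their common coefficient is the multilinear form of $d\Omega$. Hence $C\neq0$ whenever $d\Omega\neq0$.

\section{Large $z$ behaviour}
\label{sec:falloff}

We now show that each Feynman diagram of (\ref{L}) is $O(1/z)$ under the shift (\ref{shift}). Only the path joining the legs $i$ and $r$ depends on $z$. Its lines, which we call hard, carry momenta $K=k+zQ$ with $Q=\la_r\lt_i$. For generic kinematics $K^2$ grows linearly in $z$.

\subsection{Weights}

Choose a fixed spinor $\tilde\eta$ that is not parallel to $\lt_i$, and split the hard gauge field as
\begin{equation}
A_{AA'}=\phi_A\,\lt_{iA'}+\chi_A\,\tilde\eta_{A'} .
\end{equation}
Assign the weights
\begin{equation}
w(\phi)=\tfrac12,\qquad w(\chi)=w(B)=-\tfrac12 .
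\end{equation}
The primed index of $Q$ points along $\lt_i$. So (\ref{prop}) gives
\[
\langle B\phi\rangle=O(1),\qquad \langle B\chi\rangle=O(1/z),\qquad \langle\phi\chi\rangle=O(1/z),
\]
and all other hard propagators vanish. In every case, a propagator joining fields of weights $w$ and $w'$ is $O(z^{w+w'})$.

\subsection{Vertices}

Each vertex on the path has exactly two hard legs. We claim that it is $O(z^{-w-w'})$, where $w,w'$ are their weights. There are three cases.

{\it Two hard $B$'s.} A factor $z^2$ would require a derivative on each of them. In the $U$ term its coefficient is $Q_{CC'}Q_D{}^{C'}=0$. In the $\Omega$ term it is $\epsilon^{\mu\nu\rho\sigma}Q_\mu Q_\nu=0$. So the vertex is $O(z)$.

{\it A hard $B$ and a hard $A$.} The $\Omega$ term contains no gauge field, and the vertex $B[A,A]$ has no derivative. So $z$ can only enter through the $U$ term. There one covariant derivative supplies the hard $A$, and the other acts on the hard $B$. The coefficient of $z$ contains $Q_{CC'}A_D{}^{C'}$, which does not involve $\phi$. So the $B\chi$ vertex is $O(z)$ and the $B\phi$ vertex is $O(1)$.

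{\it Two hard $A$'s.} These come from $B[A,A]$ or from the two covariant derivatives of the $U$ term. In both cases there is no derivative, and the primed indices of the two fields are contracted with each other. Only the $\phi\chi$ vertex is present, and it is $O(1)$.

\subsection{External legs}

Keep the reference spinors in (\ref{ext}) fixed and generic. For the negative helicity leg the only non-zero component is $\phi=O(1/z)$, so its wave function is $O(z^{w-3/2})$. For the positive helicity leg $B=O(1)$ and $\phi,\chi=O(1/z)$, so its wave function is $O(z^{w+1/2})$.

In the product along the path, each weight appears once with a minus sign, from a vertex. It also appears once with a plus sign, from a propagator or a wave function. The diagram is therefore
\begin{equation}
O(z^{-3/2+1/2})=O(1/z).
\end{equation}
This holds for any number of insertions of $V$, $U$ and $\Omega$, and proves that (\ref{L}) is constructible.

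\section{A condition on contact terms}
\label{sec:cond}

We turn to the converse. Throughout this section and the next we consider two constructible theories that have the same amplitudes with fewer than $n$ legs, $n\geq4$. Their $n$-point amplitudes differ by contact terms. If both helicities are present, the difference is a polynomial in $z$ that vanishes at infinity, and so it is zero. Let $C$ be the difference of the all-plus amplitudes at some fixed order in $1/M^2$.

\subsection{Adding a negative helicity gluon}

Add a negative helicity leg $0$ of colour $\xi$ to the positive helicity legs $1,\ldots,n$, and let $\Delta$ be the difference of the two $(n+1)$-point amplitudes. We compute $\Delta$ using the shift of $0$ and $r$.

Only the factorisations into a three-point and an $n$-point amplitude can differ between the two theories, and only when the $n$-point factor is all-plus. So the three-point factor contains leg $0$, a leg $a\neq r$, and a negative helicity internal leg. It is therefore the YM vertex.

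At the pole the shifted $\la_0$ equals $y\la_a$, with $y=\ang{0}{r}/\ang{a}{r}$, and the internal momentum is $P=\la_a(\lt_a+y\lt_0)$. Up to a constant, the vertex is $T_a\sq{P}{0}^3/(\sq{0}{a}\sq{a}{P})\propto T_a\sq{a}{0}/y$. Dividing by $\ang{0}{a}\sq{a}{0}$ gives the usual inverse soft expression
\begin{equation}\label{invsoft}
\Delta=\kappa\sum_{a\neq r}T_af_{ar},\qquad
f_{ar}=\frac{\ang{a}{r}}{\ang{a}{0}\ang{0}{r}}\;
C\Big(\lt_a+\frac{\ang{0}{r}}{\ang{a}{r}}\lt_0,\ \lt_r+\frac{\ang{0}{a}}{\ang{r}{a}}\lt_0\Big).
\end{equation}
Here $\kappa$ is a non-zero constant, and only the modified arguments of $C$ are shown.

\subsection{Comparing two shifts}

The result must not change if $r$ is replaced by another leg $s$. We have $f_{ar}=-f_{ra}$, and each $f$ is annihilated by the sum of all the $T_a$. So the requirement can be written as
\begin{equation}\label{triangle}
\sum_{a\neq r,s}T_a\,(f_{ar}+f_{rs}+f_{sa})=0 .
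\end{equation}

To unpack it, fix $\la_r,\la_s$ with $\ang{r}{s}\neq0$ and solve momentum conservation for $\lt_r,\lt_s$. This turns $C$ into a polynomial $S$ in the {\it unconstrained} spinors $\la_a,\lt_a$, $a\neq r,s$. It is Bose symmetric in these legs. Put
\begin{equation}
\partial_a=\lt_0\cdot\frac{\partial}{\partial\lt_a},\qquad
t=\frac{\ang{0}{r}}{\ang{a}{r}},\qquad t'=\frac{\ang{0}{s}}{\ang{a}{s}} .
\end{equation}
The three terms in (\ref{triangle}) contain $e^{t\partial_a}S$, $S$ and $e^{t'\partial_a}S$ respectively. The Schouten identity gives $t-t'=\ang{0}{a}\ang{r}{s}/(\ang{a}{r}\ang{a}{s})$, and hence
\begin{align}
f_{ar}+f_{rs}+f_{sa}
&=-\frac{\ang{r}{s}}{\ang{a}{r}\ang{a}{s}}
\left[\frac{e^{t\partial_a}}{t(t-t')}+\frac{1}{tt'}+\frac{e^{t'\partial_a}}{t'(t'-t)}\right]S\nonumber\\
&=-\frac{\ang{r}{s}}{\ang{a}{r}\ang{a}{s}}\sum_{k\geq2}\frac{\partial_a^kS}{k!}\sum_{j=0}^{k-2}t^{\,j}\,t'^{\,k-2-j}.
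\end{align}
The brackets $\ang{0}{r}$ and $\ang{0}{s}$ are independent variables, and $S$ does not depend on them. So (\ref{triangle}) holds separately for each monomial in these two brackets:
\begin{equation}\label{master}
\boxed{\ \sum_{a\neq r,s}\frac{T_a\,\partial_a^kS}{\ang{a}{r}^{m}\,\ang{a}{s}^{k-m}}=0,\qquad 1\leq m\leq k-1 .\ }
\end{equation}
These equations hold for every pair $r,s$ and every $\lt_0$. They are empty for $q\leq1$, in agreement with the fact that $V$ and $U$ are unrestricted.

\subsection{A lemma on colour}
\label{sec:lemma}

The following fact is used twice. Let ${\cal K}$ be a non-empty set of legs. For each $a\in{\cal K}$ let $\psi_a$ be a colour tensor that is polynomial in the spinors of the legs in ${\cal K}$, linear in $\la_a$ and independent of $\lt_a$. It may depend on other parameters. Suppose that any permutation of ${\cal K}$ taking $a$ to $b$ takes $\psi_a$ to $\psi_b$. Then
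\begin{equation}\label{lemma}
\sum_{a\in{\cal K}}\ang{a}{\mu}\,T_a\psi_a=0\ \ \text{for all }\mu\qquad\Longrightarrow\qquad\psi_a=0 .
\end{equation}

To prove this we pass from amplitudes back to fields. A Bose symmetric polynomial in the data of several legs is the same thing as a homogeneous polynomial in commuting variables, one for each colour index and each monomial in $\la,\lt$. Let $B_{AB}$ be the $\fg$-valued variable attached to the monomial $\la_A\la_B$.

Write $\psi_a=\la_{aA}\psi_a^A$. The dependence of $\psi_a^A$ on the other legs in ${\cal K}$ defines a polynomial $\Psi^A$ in these variables. It is $\fg$-valued, through the colour of leg $a$. The hypothesis of (\ref{lemma}) now reads
\begin{equation}\label{BPsi}
[B_{AB},\Psi^A]=0 .
\end{equation}
This is a square linear system for $\Psi$, with a determinant that is polynomial in $B$. It is enough to find one $B$ at which the determinant is non-zero.

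Take $(B_{00},B_{01},B_{11})=(-J_+,J_3,J_-)$, where the $J$'s generate a principal $\mathfrak{sl}_2$ subalgebra of the complexification of $\fg$. After reordering the rows and changing the sign of one of them, the matrix of (\ref{BPsi}) is
\begin{equation}
\begin{pmatrix}J_3&J_-\\ J_+&-J_3\end{pmatrix}=\vec J\cdot\vec\sigma .
\end{equation}
On a multiplet of spin $j$ its eigenvalues are $j$ and $-j-1$. The spins that occur in $\fg$ under a principal $\mathfrak{sl}_2$ are the exponents of $\fg$, all of which are at least one \cite{Kostant}. So the matrix is invertible, and $\Psi=0$.

\section{Solving the condition}
\label{sec:solve}

\subsection{The degree in a single leg}

Let $N$ be the degree of $S$ in one spinor $\lt_a$. By Bose symmetry it is the same for all $a\neq r,s$. Suppose that $N\geq3$, and put $\Phi_a=\partial_a^NS$. This is non-zero for generic $\lt_0$. It is independent of $\lt_a$, and therefore has degree $N+2$ in $\la_a$.

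Consider (\ref{master}) with $k=N$. All terms except the one labelled by $a$ are polynomial in $\la_a$, so that one must be polynomial as well. The equation with $m=1$ shows that $\Phi_a$ is divisible by $\ang{a}{s}^{N-1}$. The equation with $m=2$, which is available because $N\geq3$, shows that it is divisible by $\ang{a}{r}^2$. Thus
\begin{equation}
\Phi_a=\ang{a}{r}^2\ang{a}{s}^{N-1}\psi_a ,
\end{equation}
with $\psi_a$ linear in $\la_a$. The same two equations now say that
\begin{equation}
\sum_{a\neq r,s}\ang{a}{r}\,T_a\psi_a=0,\qquad \sum_{a\neq r,s}\ang{a}{s}\,T_a\psi_a=0 .
\end{equation}
Since $\la_r,\la_s$ span $\C^2$, the lemma (\ref{lemma}) gives $\psi_a=0$, a contradiction. Hence $\partial_a^3S=0$ for all distinct $a,r,s$.

\subsection{There are at most four derivatives}

Fix pairwise non-parallel $\la$'s, and write $\lt_a=(u_a,v_a)$. Momentum conservation says that $u$ and $v$ lie in the $(n-2)$-dimensional space
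\begin{equation}
W=\Big\{u\in\C^n:\ \sum_au_a\la_a=0\Big\}.
\end{equation}
As $\sq{a}{b}=u_av_b-u_bv_a$, the contact term is a homogeneous polynomial of degree $q$ in $u\wedge v$. In particular it has degree $q$ in $u$.

For each triple of legs let $w_{ars}\in W$ be the vector with entries $\ang{r}{s},\ang{s}{a},\ang{a}{r}$ in the positions $a,r,s$, and zeros elsewhere. For $\lt_0=(1,0)$, the operator $\partial_a$ differentiates $u$ in the direction $w_{ars}/\ang{r}{s}$. So the third $u$-derivative of $C$, at any point, is a cubic form $\tau$ on $W$ that vanishes on all the vectors $w_{ars}$.

Such a form is zero. To see this, use $u_a$, $a\neq r,s$, as coordinates on $W$. The coordinate plane of $u_a,u_b$ contains the four distinct directions $w_{ars}$, $w_{brs}$, $w_{abr}$, $w_{abs}$. A binary cubic with four zeros vanishes. So $\tau$ contains only monomials $u_au_bu_c$ with distinct labels. Evaluating $\tau$ on $w_{abc}$ shows that the coefficient of each of these is zero too.

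We conclude that $C=0$ if $q\geq3$. In the rest of this section $q=2$.

\subsection{Four active legs}

We study $C$ by setting some of the $\lt$'s to zero, while keeping all the $\la$'s and colours. The remaining legs will be called {\it active}. With three active legs $u\wedge v=0$, and so $C=0$.

With four active legs $a,b,r,s$, momentum conservation gives $\sq{a}{b}=\rho\,\ang{r}{s}$, with the same $\rho$ for all even permutations of the four labels. Therefore
\begin{equation}
C=\rho^2R_{abrs}(\la),
\end{equation}
where $R_{abrs}$ is a polynomial that does not depend on the order of its labels. Under the little group scaling of an active leg $\rho$ has weight $-1$. So $R_{abrs}$ has degree four in each of $\la_a,\la_b,\la_r,\la_s$.

Now take (\ref{master}) with $k=2$, and after differentiating set to zero all the independent $\lt$'s except $\lt_b$. The term $a=b$ vanishes, since it involves only three active legs. For $a\neq b$ we have $\partial_a^2S=2R_{abrs}\sq{0}{b}^2/\ang{r}{s}^2$. Thus
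\begin{equation}\label{four}
\sum_{a\neq b,r,s}\frac{T_aR_{abrs}}{\ang{a}{r}\ang{a}{s}}=0 .
\end{equation}
As before, the pole at $\ang{a}{r}=0$ has nothing to cancel against, and $R_{abrs}$ is divisible by $\ang{a}{r}$. The labels are arbitrary, so it is divisible by all six brackets:
\begin{equation}
R_{abrs}=\ang{a}{b}\ang{a}{r}\ang{a}{s}\ang{b}{r}\ang{b}{s}\ang{r}{s}\;\Theta_{abrs}.
\end{equation}
Here $\Theta_{abrs}$ is linear in each of the four spinors and antisymmetric in its labels. Equation (\ref{four}), and the same equation with $b$ and $r$ exchanged, become
\begin{equation}
\sum_{a\neq b,r,s}\ang{a}{b}\,T_a\Theta_{abrs}=0,\qquad \sum_{a\neq b,r,s}\ang{a}{r}\,T_a\Theta_{abrs}=0 .
\end{equation}
The lemma (\ref{lemma}) gives $\Theta=0$. So $C$ vanishes whenever only four legs are active. For $n=4$ this already means $C=0$, and we may assume $n\geq5$.

\subsection{Five active legs}

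With five active legs $a,b,c,d,e$, the vectors $u,v$ lie in a three-dimensional subspace $W'\subset W$. Then $C$ is a quadratic form on $\Lambda^2W'\cong W'^*$. By the previous subsection it vanishes at the five covectors $u_a,\ldots,u_e$, each of which defines a plane with four active legs.

Any three of these covectors are independent, because no two $\la$'s are parallel. Five points in the projective plane, no three of them collinear, lie on exactly one conic. The determinant of four of the momenta $p_a=(u_a\la_a,v_a\la_a)$ is a non-zero quadratic form with the same five zeros. Hence, with five active legs,
\begin{equation}\label{five}
C=H_{abcde}(\la)\,\det(p_a,p_b,p_c,p_d).
\end{equation}
Momentum conservation makes the determinant, and so also $H$, antisymmetric in all five labels. We set $H=0$ when two labels coincide.

The coefficient $H$ is a polynomial. Indeed, at $u=w_{abe}$, $v=w_{cde}$ the left-hand side of (\ref{five}) is polynomial in the $\la$'s, and the determinant equals
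\[
\ang{a}{b}\ang{b}{e}\ang{e}{a}\,\ang{c}{d}\ang{d}{e}\ang{e}{c}.
\]
So $H$ can only have poles at these six brackets. Each of them is avoided by some other ordering of the labels. The determinant carries no helicity weight, and so $H$ is quadratic in each of the $n$ spinors $\la$.

\subsection{The four-form}

We claim that for any fixed leg $s$, and with all legs active,
\begin{equation}\label{all}
C=\sum_{a<b<c<d}H_{abcds}\,\det(p_a,p_b,p_c,p_d).
\end{equation}
By construction, the difference of the two sides vanishes on every set of five active legs that contains $s$. Choose $r\neq s$, and write this difference as a quadratic polynomial in the brackets $\sq{a}{b}$ with $a,b\neq r,s$. It vanishes when only $a,b,c,r,s$ are active, so it has no monomial with fewer than four distinct labels. It is therefore a sum, over sets of four labels, of expressions
\begin{equation}\label{pl}
\alpha\,\sq{a}{b}\sq{c}{d}+\beta\,\sq{a}{c}\sq{d}{b}+\gamma\,\sq{a}{d}\sq{b}{c}.
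\end{equation}
At $u=w_{abs}$, $v=w_{cds}$ only $a,b,c,d,s$ are active, and the sum reduces to $(\gamma-\beta)u_au_bv_cv_d$. So $\beta=\gamma$, and in the same way $\alpha=\beta$. Then (\ref{pl}) vanishes by the Schouten identity, which proves (\ref{all}).

It remains to establish horizontality. Expanding the determinants in $2\times2$ minors gives
\begin{equation}
C=\sum_{a<b}\sum_{c<d}H_{abcds}\,\ang{a}{b}\ang{c}{d}\,u_au_bv_cv_d .
\end{equation}
We differentiate twice in the direction $w_{ars}/\ang{r}{s}$, and find
\begin{equation}
\frac{\partial_a^2S}{\ang{a}{r}\ang{a}{s}}=-\frac{2}{\ang{r}{s}}\sum_{c<d}H_{arcds}\,\ang{c}{d}\,v_cv_d .
\end{equation}
Only $c,d\neq r,s$ contribute, and the corresponding $v$'s are independent variables. So (\ref{master}) with $k=2$ says that
\begin{equation}\label{Hhor}
\sum_aT_aH_{arcds}=0\qquad\text{for all }r,c,d,s .
\end{equation}

Finally, define $\Omega_{abcd}=\frac1n\sum_sH_{abcds}$. Since $H$ is determined by $C$, this family is gauge- and Lorentz-invariant, and covariant under permutations of the legs. Averaging (\ref{all}) over $s$ gives (\ref{Comega}), and (\ref{Hhor}) gives (\ref{hor2}).

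We have thus shown that every solution of (\ref{master}) is the contact term of one of the three interactions in (\ref{L}).

\section{The two chiralities exclude each other}
\label{sec:chiral}

The previous two sections, and their parity conjugates, treat all-plus and all-minus contact terms separately. We now show that a constructible theory cannot contain both.

Suppose that it has non-zero all-plus and all-minus amplitudes, and let $n_+$ and $n_-$ be the smallest multiplicities at which these occur. Let $C_\pm$ be the lowest non-zero terms of the two amplitudes, of orders $k_\pm\geq1$ in $1/M^2$. We assume that $C_\pm$ are contact terms, as will be the case in Section \ref{sec:class}. Their mass dimensions are then at least $n_\pm$.

\subsection{An amplitude with a single pole}

Say that an amplitude has type $(p,m)$ if it has $p$ positive and $m$ negative helicity legs. Consider the rectangle $p\leq n_+-1$, $m\leq n_--1$. We claim that all amplitudes in it are those of YM theory, except at the corner $(n_+-1,n_--1)$.

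For equal helicities this is the definition of $n_\pm$. Three-point amplitudes with both helicities receive no corrections. For the remaining amplitudes we use the recursion and induction on the number of legs. A term of the recursion is a product of two amplitudes with fewer legs, of types
\[
(p_1+1,\,m_1)\quad\text{and}\quad(p_2,\,m_2+1),\qquad p_1+p_2=p,\quad m_1+m_2=m .
\]
If both lie in the rectangle, the term is the same as in YM theory.

If the first lies outside, then $p_1=n_+-1$ and $p_2=0$. The second factor is then all-minus, and vanishes unless $m_2=n_--1$ and $m_1=0$. The same conclusion is reached if the second factor lies outside. So the only new term occurs at the corner, and it is the product of the all-plus and all-minus amplitudes. This proves the claim.

Let $\cA$ be the corner amplitude at order $k_++k_-$, and let $P$ be the total momentum of its positive helicity legs. Under any shift (\ref{shift}) it has a single pole, at $P^2(z)=0$. The residue is $C_+C_-$, summed over the colour of the internal leg. This is not zero: as $\fg$ is simple, a non-zero invariant tensor defines an injective map from $\fg$ to the tensors of its other legs. Since $\cA$ vanishes at infinity,
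\begin{equation}
{\cal N}=P^2\cA
\end{equation}
is independent of $z$. It is thus a non-zero rational function that is invariant under all the shifts (\ref{shift}).

\subsection{Counting dimensions}

Fix generic values of $\la_r$ for the positive helicity legs and of $\lt_i$ for the negative helicity legs. Each of these two sets spans $\C^2$, because $n_\pm\geq3$. The other spinors $\la_i,\lt_r$ range over the vector space cut out by momentum conservation. The shifts act on this space by the translations
\begin{equation}
\delta\la_i=\sum_rz_{ir}\la_r,\qquad \delta\lt_r=-\sum_iz_{ir}\lt_i .
\end{equation}

These translations span the whole space. We can first use them to set all $\la_i$ to zero. Momentum conservation then reads $\sum_r\la_r\lt_r=0$. Expand the $\lt_r$ in a basis made of two of the $\lt_i$. The coefficients $z_{ir}$ satisfy $\sum_rz_{ir}\la_r=0$, and so they give a translation that sets all $\lt_r$ to zero without moving the $\la_i$.

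Hence ${\cal N}$ depends only on the $\la_r$ and the $\lt_i$. By the helicity weights it has degree two in each of them, and so its mass dimension is $n_++n_--2$. But ${\cal N}$ has the same mass dimension as $C_+C_-$, which is at least $n_++n_-$. This contradiction shows that the two chiralities cannot coexist.

\section{The classification}
\label{sec:class}

\subsection{Induction on the number of legs}

Let ${\cal T}$ be a constructible gluon theory other than YM theory, and let $n_0$ be the smallest multiplicity at which the two differ. The difference consists of contact terms with equal helicities. For $n_0\geq4$ this was shown at the start of Section \ref{sec:cond}. For $n_0=3$ the only contact terms are the structure constants times $\ang{1}{2}\ang{2}{3}\ang{3}{1}$ or $\sq{1}{2}\sq{2}{3}\sq{3}{1}$. After a parity transformation, if needed, we may assume that the all-plus term is non-zero. Thus $n_+=n_0$, and $C_+$ is a contact term.

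Suppose that for some $n\geq n_0$ we have a theory ${\cal T}'$ of the form (\ref{L}) that agrees with ${\cal T}$ below $n$ legs. For $n=n_0$ we take YM theory. By Section \ref{sec:falloff} the theory ${\cal T}'$ is constructible. So the $n$-point amplitudes of ${\cal T}$ and ${\cal T}'$ differ only by all-plus and all-minus contact terms.

The all-minus difference is zero. Indeed, ${\cal T}'$ has no all-minus amplitudes, by Section \ref{sec:feyn}. A non-zero difference would therefore be the first all-minus amplitude of ${\cal T}$. It would be a contact term, in contradiction with Section \ref{sec:chiral}.

The all-plus difference is the contact term of an interaction of degree $n$ in $B$ of the form (\ref{L}). For $n\geq4$ this is the result of Section \ref{sec:solve}, and for $n=3$ the interaction is the cubic term of $V$. We add it to ${\cal T}'$. The new theory is again of the form (\ref{L}), and agrees with ${\cal T}$ up to and including $n$ legs.

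Each step only adds terms of degree $n$ in $B$. The induction therefore defines power series $V,U,\Omega$ for which (\ref{L}) has all the tree amplitudes of ${\cal T}$. Together with Section \ref{sec:falloff}, this proves the statement in the Introduction. It also identifies the free data. At each multiplicity one may choose an arbitrary all-plus contact term with $q=0$, one with $q=1$, and one of the form (\ref{Comega}) obeying (\ref{hor2}).

\subsection{Real Lagrangians}

If the Lagrangian is real in Lorentzian signature, complex conjugation exchanges the all-plus and all-minus tree amplitudes. A constructible theory lacks one of these two sets, and a real one therefore lacks both. But we have just seen that the first departure from YM theory is an amplitude with equal helicities. So a real constructible gluon theory is YM theory.

\subsection{The theories without derivatives}

For the all-plus amplitudes, \cite{CFK} use the all-line version of the shift of \cite{Risager},
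\begin{equation}\label{allline}
\lt_a\to\lt_a+z\,x_a\tilde\eta,\qquad x\in W .
\end{equation}
They find that the all-plus amplitudes of (\ref{cfk}) stay bounded at large $z$. This also follows from the criterion of \cite{CEK}, by which an $n$-point all-plus amplitude of mass dimension $d$ (couplings excluded) is $O(z^{(d-n)/2})$. In (\ref{cfk}) the $n$-point amplitudes stop at order $M^{-2(n-2)}$, so that $d\leq n$.

On the other hand, a non-zero contact term with $q$ square brackets grows as $z^q$ under a generic shift (\ref{allline}). If we require boundedness, only $q=0$ can therefore occur at each step of the induction, and we may take $U=\Omega=0$. So, among the constructible theories without all-minus amplitudes, boundedness under (\ref{allline}) singles out exactly the family (\ref{cfk}).

\section{Discussion}

We have found all the gluon effective theories to which the two-line BCFW recursion applies without boundary terms. Derivatives of the field strength do not by themselves spoil the recursion. Two derivatives are always allowed, four are allowed in the Wess-Zumino combination, and six or more never are. What cannot be relaxed is chirality.

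The threshold at two derivatives has a simple meaning. For $q\leq1$, a polynomial representative of $C$ is at most linear in the shifts in (\ref{invsoft}). Using the Schouten identity and colour conservation, that formula becomes
\begin{equation}
\Delta=\kappa\sum_{a=1}^nT_a\left[\frac{\ang{a}{\nu}}{\ang{a}{0}\ang{0}{\nu}}+\frac{1}{\ang{a}{0}}\,\lt_0\cdot\frac{\partial}{\partial\lt_a}\right]C ,
\end{equation}
with $\nu$ an arbitrary spinor. This is the soft gluon theorem with its subleading term \cite{Casali}, which is here exact and manifestly independent of $r$. The next order in the soft expansion is not universal, and this is where the equations (\ref{master}) begin. The cancellation of spurious poles in soft expansions was used in a related way in \cite{EJN}, to constrain soft theorems in effective field theory.

The non-abelian structure entered the proof mainly through the invertibility of the matrix in (\ref{BPsi}). This is the matrix that one inverts to eliminate the connection in the field strength formulation of YM theory \cite{Halpern}. It also appears in the one-loop analysis of (\ref{cfk}) in \cite{Krasnov}. It vanishes for an abelian algebra, and our classification does not apply to photons.

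Several questions remain. One is to find an efficient recursion for the all-plus amplitudes when $U$ or $\Omega$ is present, since the shift (\ref{allline}) then gives growing amplitudes. Another is the inclusion of matter. Finally, \cite{CFK} relate their theories to deformations of General Relativity. Graviton amplitudes fall off one power of $z$ faster than gluon amplitudes, and the soft graviton theorem has one more universal term. This suggests that the constructible gravity theories form a still larger class, and the comparison of shifts used here provides a starting point for finding it.

\end{document}
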